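\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Hochschild cohomology via cones]{Hochschild cohomology via incidence algebras and cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Redondo compared the Hochschild cohomology of a bound quiver algebra $A$ with that of an incidence algebra $A(\Sigma)$. We deduce her injectivity theorem from the acyclicity of cones.
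\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a short proof of the main theorem of~\cite{R}, which relates the Hochschild cohomology of a finite dimensional algebra $A=kQ/I$ to that of an incidence algebra.

For the incidence algebra of a poset, Hochschild cohomology is the simplicial cohomology of the poset~\cite{GS,C}. For more general algebras, simplicial and Hochschild cohomology were compared by Martins and de la Pe\~na~\cite{MP} and by Bustamante~\cite{B}, who attached a classifying space $\mathcal B(Q,I)$ to each bound quiver. Reynaud~\cite{Re} attached to $(Q,I)$ a poset $\Sigma$ of classes of paths, and so an incidence algebra $A(\Sigma)$, and compared the two fundamental groups.

In~\cite{R} Redondo constructs, for a homotopy coherent presentation, a morphism of complexes $\Phi^*$ which induces maps $\HH(\Phi^n):\HH^n(A(\Sigma))\to\HH^n(A)$. Her Theorem~16 states that if the presentation is also right compatible and $\Phi^{n-1}$ is surjective, then $\HH(\Phi^n)$ is injective. Her proof, the only one we know, has three parts. The recursively defined map $T$ underlying $\Phi^*$ is shown to commute with the boundaries by expanding both sides (Lemma~12). An explicit homotopy $G$ is defined and checked in five cases (Lemma~14). Finally the identity $GT=0$ is used to contract the complex $\Ker\Phi^*$ (Proposition~15).

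We replace all three parts by one fact: the factors of an element of $\Sigma$ form a cone. The map $T$ is obtained by filling in cones, so it is a chain map. Right compatibility says that a certain assignment is a functor, so it gives a chain map $U$ in the opposite direction. The composite $TU$ keeps each simplex inside a cone containing it, so it is homotopic to the identity. The theorem follows in a few lines. We need no formula for the homotopy and no study of $\Ker\Phi^*$. In particular we avoid the identity $GT=0$, which can fail when $Q$ has loops, see Example~\ref{loop}.

The maps $T$ and $\Phi^*$ and the hypotheses are Redondo's, and the complex on which we define $T$ is Bustamante's. Filling in cones inductively is the classical method of acyclic carriers~\cite[\S13]{M}. Our contribution is the chain map $U$ and the observation that this method applies. No result of~\cite{R} or~\cite{M} is assumed.

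Section 2 fixes notation and contains the lemma on cones. Sections 3 and 4 recall the poset $\Sigma$ and the two hypotheses. The theorem and its corollaries are proved in Section 5, and Section 6 gives two examples.

\section{Preliminaries}

\subsection{Quivers and relations}

Let $k$ be a field and $Q$ a finite quiver. Paths are composed from left to right, $s(w)$ and $t(w)$ are the source and target of a path $w$, and $e_x$ is the trivial path at the vertex $x$. Let $F$ be the ideal of $kQ$ generated by the arrows, let $I$ be an ideal with $F^m\subseteq I\subseteq F^2$ for some $m$, and put $A=kQ/I$. We write $\overline w$ for the image of $w$ in $A$, and $A(x,y)=e_xAe_y$.

A \emph{minimal relation} is an element $\sum_{i=1}^r\lambda_iw_i$ of $I$, with $r\geq1$, distinct parallel paths $w_i$ and non-zero scalars $\lambda_i$, such that no non-empty proper subsum lies in $I$. Splitting off subsums shows that the minimal relations span $I$.

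\subsection{Hochschild cohomology}

Let $E\subseteq A$ be the span of the trivial paths. Tensor products are taken over $E$, and $\rad A^{\otimes0}=E$. By~\cite{C}, $\HH^*(A)$ is the cohomology of the complex $\Hom_{E^e}(\rad A^{\otimes *},A)$ with differential
\begin{align*}
(b\varphi)(r_1\otimes\dots\otimes r_{n+1})={}&r_1\varphi(r_2\otimes\dots\otimes r_{n+1})+\sum_{i=1}^n(-1)^i\varphi(\dots\otimes r_ir_{i+1}\otimes\cdots)\\
&+(-1)^{n+1}\varphi(r_1\otimes\dots\otimes r_n)r_{n+1}.
\end{align*}

\subsection{Simplicial cohomology and cones}

Let $\Sigma$ be a finite poset. For $n\geq-1$ let $SC_n$ be the vector space with basis the simplices $p_0>\dots>p_n$ of $\Sigma$; the empty simplex spans $SC_{-1}=k$. The boundary is
\[\delta(p_0>\dots>p_n)=\sum_{i=0}^n(-1)^i\,(p_0>\dots>\widehat{p_i}>\dots>p_n).\]
By~\cite{GS,C}, the Hochschild cohomology of the incidence algebra of $\Sigma$ is the cohomology of the complex $\Hom_k(SC_n,k)$, $n\geq0$, with differential $f\mapsto f\delta$. Our chain complexes are augmented, while all cochain complexes start in degree $0$.

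The \emph{cone} $SC(p)$ of $p\in\Sigma$ is the subcomplex spanned by the simplices all of whose terms are $\geq p$. Thus $SC(p)\subseteq SC(q)$ if $p\geq q$. For a simplex $\sigma$ of $SC(p)$ with $n$ terms, put $K_p\sigma=0$ if $\sigma$ ends in $p$, and $K_p\sigma=(-1)^n(\sigma>p)$ otherwise. This defines a linear map $K_p:SC(p)\to SC(p)$.

\begin{lemma}\label{cone}
If $z\in SC(p)$ and $\delta z=0$, then $z=\delta K_pz$.
\end{lemma}

\begin{proof}
We check that $\delta K_p\sigma+K_p\delta\sigma=\sigma$ for each simplex $\sigma$ of $SC(p)$. If $\sigma$ does not end in $p$, the last face of $K_p\sigma$ contributes $\sigma$ and the others contribute $-K_p\delta\sigma$. If $\sigma$ ends in $p$, then $K_p$ kills $\sigma$ and all terms of $\delta\sigma$ but the last, which it sends to $\sigma$.
\end{proof}

\section{The associated incidence algebra}

\subsection{The poset}

Let $\sim$ be the smallest equivalence relation on paths which is compatible with concatenation and identifies any two paths of a minimal relation. Equivalent paths are parallel, and their classes are multiplied by $[v][w]=[vw]$. As $I\subseteq F^2$, a trivial path is alone in its class, which we still denote by $e_x$ and call trivial.

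Let $\Sigma$ be the finite set of classes containing no path of $I$. For $p,q\in\Sigma$ put $p\geq q$ if $p$ is a \emph{factor} of $q$, that is, $q=vpu$ for some classes $v,u$. Every factor of an element of $\Sigma$ lies in $\Sigma$. If $p=vpu\in\Sigma$, then $p=v^mpu^m$, so $v$ and $u$ are trivial because $F^m\subseteq I$. Hence $\geq$ is a partial order, and $p>vpu$ whenever $vpu\in\Sigma$ and $v$ or $u$ is non-trivial. The incidence algebra of this poset is $A(\Sigma)$.

\subsection{The complex of paths}

For $n\geq1$, an \emph{$n$-cell} is a tuple $\omega=(a_1,\dots,a_n)$ of composable non-trivial classes whose product $|\omega|=a_1\cdots a_n$ lies in $\Sigma$. The $0$-cells are the classes $e_x$, with $|e_x|=e_x$. Let $C_n$ be the vector space with basis the $n$-cells, and $C_{-1}=k$. This is a complex under the usual bar differential: $\partial e_x=1$ and
\[\partial(a_1,\dots,a_n)=(a_2,\dots,a_n)+\sum_{i=1}^{n-1}(-1)^i(\dots,a_ia_{i+1},\dots)+(-1)^n(a_1,\dots,a_{n-1}).\]
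Here and below, when $n=1$ we read $(a_2,\dots,a_n)$ as $e_{t(a_1)}$ and $(a_1,\dots,a_{n-1})$ as $e_{s(a_1)}$.

\section{Homotopy coherent and compatible presentations}

Both of the following definitions come from~\cite{R}.

\begin{definition}
The presentation $(Q,I)$ is homotopy coherent if every path equivalent to a path of $I$ lies in $I$.
\end{definition}

In this case $[w]\in\Sigma$ if and only if $\overline w\neq0$, and $C_*$ is the augmented cellular chain complex of the space $\mathcal B(Q,I)$ of~\cite{B}.

\begin{definition}
The presentation $(Q,I)$ is right compatible if one can choose a class $u(p,q)$ for each pair $p>q$ in $\Sigma$ so that
\begin{itemize}
\item[(i)] $q=v\,p\,u(p,q)$ for some class $v$;
\item[(ii)] $u(p,r)=u(p,q)\,u(q,r)$ whenever $p>q>r$.
\end{itemize}
\end{definition}

By (i), $u(p,q)$ is a factor of $q$ going from $t(p)$ to $t(q)$. Condition (ii) says that $u$ defines a functor from $\Sigma$ to the category of classes of paths.

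\section{Main results}

Throughout this section $(Q,I)$ is homotopy coherent.

\subsection{The morphism $\Phi^*$}

Redondo's map $T:C_*\to SC_*$ is defined by $T(e_x)=e_x$ and
\begin{equation}\label{T}
T(a_1,\dots,a_n)=\bigl[T(a_1,\dots,a_{n-1})+(-1)^nT(a_2,\dots,a_n)\bigr]>a_1\cdots a_n,
\end{equation}
where the last term is appended to each simplex in the bracket. In degree $-1$ we let $T$ be the identity. Every simplex occurring in $T\omega$ ends in $|\omega|$, so $T\omega\in SC(|\omega|)$.

\begin{lemma}\label{Tchain}
$\delta T=T\partial$.
\end{lemma}

\begin{proof}
This is clear in degree $0$. Let $\omega$ be a cell of positive degree and $p=|\omega|$. The two outer faces of $\omega$ have product $>p$. The inner faces have product $p$, so $K_p$ kills their images under $T$. Thus $T\partial\omega\in SC(p)$, and \eqref{T} says that $T\omega=K_pT\partial\omega$. By induction $\delta T\partial\omega=T\partial\partial\omega=0$, so Lemma~\ref{cone} gives $\delta T\omega=T\partial\omega$.
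\end{proof}

For $f\in\Hom_k(SC_n,k)$ and composable non-trivial paths $w_1,\dots,w_n$ put
\[\Phi^n(f)(\overline w_1\otimes\dots\otimes\overline w_n)=f\bigl(T([w_1],\dots,[w_n])\bigr)\,\overline{w_1\cdots w_n},\]
where $T$ of a tuple which is not a cell is read as $0$. For $n=0$ put $\Phi^0(f)(e_x)=f(e_x)e_x$.

\begin{proposition}\label{Phi}
The maps $\Phi^n:\Hom_k(SC_n,k)\to\Hom_{E^e}(\rad A^{\otimes n},A)$ are well defined and form a morphism of complexes. Moreover, $\Phi^n(f)=0$ if and only if $fT=0$ on $C_n$.
\end{proposition}

\begin{proof}
The scalar in the formula depends only on the classes $[w_i]$. So substituting a minimal relation $\rho$ for some $w_i$ gives a multiple of $\overline{w_1\cdots\rho\cdots w_n}=0$, and $\Phi^n(f)$ is well defined.

Evaluated at $\overline w_1\otimes\dots\otimes\overline w_{n+1}$, both $b\Phi^n(f)$ and $\Phi^{n+1}(f\delta)$ are multiples of $\overline{w_1\cdots w_{n+1}}$. If this product is non-zero, then $\omega=([w_1],\dots,[w_{n+1}])$ is a cell by coherence, and the coefficients are $f(T\partial\omega)$ and $f(\delta T\omega)$. They agree by Lemma~\ref{Tchain}.

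The last assertion holds because $\overline{w_1\cdots w_n}\neq0$ for every cell $([w_1],\dots,[w_n])$.
\end{proof}

\subsection{A right homotopy inverse of $T$}

Suppose now that $(Q,I)$ is also right compatible. Define $U:SC_*\to C_*$ as the identity in degree $-1$, by $U(p_0)=e_{t(p_0)}$ in degree $0$, and by
\[U(p_0>\dots>p_n)=(u_1,\dots,u_n),\qquad u_i=u(p_{i-1},p_i),\]
where a tuple with a trivial entry is read as $0$. Both $e_{t(p_0)}$ and $u_1\cdots u_n=u(p_0,p_n)$ are factors of $p_n$. Hence $U$ takes values in $C_*$, and
\begin{equation}\label{carried}
TU(p_0>\dots>p_n)\in SC(p_n).
\end{equation}

\begin{lemma}\label{Uchain}
$\partial U=U\delta$.
\end{lemma}

\begin{proof}
This is clear in degree $0$. In degree $n\geq1$, deleting $p_0$ or $p_n$ deletes $u_1$ or $u_n$, and by (ii) deleting any other $p_i$ replaces $u_i,u_{i+1}$ by $u_iu_{i+1}$. This is the formula for $\partial$ when no entry is trivial. If $u_i$ is trivial, the terms obtained by deleting $p_{i-1}$ and $p_i$ cancel and the others keep a trivial entry, so both sides vanish.
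\end{proof}

\begin{lemma}\label{homotopy}
There are linear maps $h:SC_n\to SC_{n+1}$, with $h=0$ on $SC_{-1}$, such that $\id-TU=\delta h+h\delta$.
\end{lemma}

\begin{proof}
The equation holds in degree $-1$. We construct $h$ by induction on the degree, requiring also that $h\sigma\in SC(p_n)$ for each simplex $\sigma=(p_0>\dots>p_n)$. Put
\[z=\sigma-TU\sigma-h\delta\sigma.\]
By \eqref{carried} and the inductive requirement, $z\in SC(p_n)$. Since $TU$ commutes with $\delta$, the equation in degree $n-1$ gives
\[\delta z=(\id-TU-\delta h)\delta\sigma=h\delta\delta\sigma=0.\]
By Lemma~\ref{cone}, $z$ is the boundary of an element of $SC(p_n)$. Let $h\sigma$ be any such element.
\end{proof}

\begin{theorem}[{Redondo~\cite[Theorem 16]{R}}]\label{main}
Suppose that the presentation $(Q,I)$ of $A$ is homotopy coherent and right compatible, and that $\Phi^{n-1}$ is surjective. Then $\HH(\Phi^n):\HH^n(A(\Sigma))\to\HH^n(A)$ is injective.
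\end{theorem}

\begin{proof}
Let $f$ be an $n$-cocycle such that $\Phi^n(f)$ is a coboundary. By surjectivity, $\Phi^n(f)=b\Phi^{n-1}(g)=\Phi^n(g\delta)$ for some $g$ (with $g=0$ if $n=0$). Replacing $f$ by the cohomologous cocycle $f-g\delta$, we may assume that $\Phi^n(f)=0$, that is, $fT=0$. Then Lemma~\ref{homotopy} gives
\[f=fTU+f\delta h+fh\delta=(fh)\delta,\]
so the class of $f$ is zero.
\end{proof}

\begin{remark}
The particular choice $h\sigma=K_{p_n}z$ in Lemma~\ref{homotopy} unwinds to the homotopy $G$ of~\cite{R}. The cases distinguished there record which $u_i$ are trivial and whether $u_1\cdots u_n=p_n$. In our argument these are absorbed by the definitions of $U$ and $K_p$.
\end{remark}

\subsection{Consequences}

The proof of the theorem is complete. The same maps also give the two corollaries of~\cite{R}, and slightly more.

\begin{corollary}\label{nocycles}
Let $(Q,I)$ be homotopy coherent and right compatible, with $\dim_kA(x,x)=1$ for all $x$. Then $\HH(\Phi^1)$ is injective. Moreover $UT=\id$, so $T$ is a homotopy equivalence and $\HH^n(A(\Sigma))\simeq H^n(\mathcal B(Q,I),k)$ for all $n$.
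\end{corollary}

\begin{proof}
The hypothesis makes $\Phi^0$ surjective, so Theorem~\ref{main} gives the first assertion. It also says that every class in $\Sigma$ from a vertex to itself is trivial. By (i), it follows that $u(p,vp)$ is trivial and that $u(e_y,a)=a$ when $y=s(a)$. If $p$ and $a$ are non-trivial, $pa\in\Sigma$ and $y=s(a)$, then (ii) gives
\[u(p,pa)=u(e_y,p)\,u(p,pa)=u(e_y,pa)=u(e_y,a)\,u(a,pa)=a.\]
By \eqref{T}, $T(a_1,\dots,a_n)$ is the simplex $e_{s(a_1)}>a_1>a_1a_2>\dots>a_1\cdots a_n$ plus a combination of simplices containing a step $p>vp$. The map $U$ sends the former to $(a_1,\dots,a_n)$ and kills the latter.
\end{proof}

Recall that $A$ is \emph{schurian} if $\dim_kA(x,y)\leq1$ for all $x,y$. For such algebras the surjectivity hypothesis is not needed. The passage to coefficients used below belongs to the comparison of simplicial and Hochschild cochains in~\cite{MP,B}.

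\begin{corollary}
If $A$ is schurian, then $\HH(\Phi^n)$ is injective for every $n$. If $A$ is an incidence algebra, it is bijective.
\end{corollary}

\begin{proof}
Parallel non-zero paths are proportional in $A$. Hence they are equivalent, and equivalent paths are non-zero multiples of each other in $A$. So the presentation is coherent, and it is right compatible with $u(p,q)$ the unique element of $\Sigma$ from $t(p)$ to $t(q)$.

For a Hochschild $n$-cochain $\varphi$ and a cell $\omega=([w_1],\dots,[w_n])$, define a scalar $\varphi^\flat(\omega)$ by
\[\varphi(\overline w_1\otimes\dots\otimes\overline w_n)=\varphi^\flat(\omega)\,\overline{w_1\cdots w_n}.\]
It does not depend on the representatives, and we have $(b\varphi)^\flat=\varphi^\flat\partial$ and $\Phi^n(f)^\flat=fT$. By Lemma~\ref{homotopy}, $\varphi\mapsto\varphi^\flat U$ induces a left inverse of $\HH(\Phi^n)$.

In an incidence algebra every product of composable non-zero paths is non-zero. Then $\varphi\mapsto\varphi^\flat$ is an isomorphism onto $\Hom_k(C_n,k)$, and Corollary~\ref{nocycles} applies.
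\end{proof}

\section{Examples}

\begin{example}
Let $Q$ be the quiver $1\xrightarrow{\alpha}2\xrightarrow{\beta}3$ and $I=0$. The space $\mathcal B(Q,I)$ is a triangle, and $T$ subdivides it into four triangles with common vertex $\alpha\beta$:
\[T(\alpha,\beta)=(e_1>\alpha>\alpha\beta)-(e_2>\alpha>\alpha\beta)+(e_2>\beta>\alpha\beta)-(e_3>\beta>\alpha\beta).\]
The map $U$ sends the first of them to $(\alpha,\beta)$ and collapses the other three.
\end{example}

\begin{example}\label{loop}
Let $Q$ consist of a loop $\lambda$ at $1$ and an arrow $\alpha:1\to2$, and let $I=\langle\lambda^2\rangle$. Then $\Sigma=\{e_1,e_2,\lambda,\alpha,\lambda\alpha\}$. The presentation is coherent, and it is right compatible for exactly one choice of $u$:
\begin{gather*}
u(e_1,\lambda)=e_1,\qquad u(e_1,\alpha)=u(e_1,\lambda\alpha)=u(\lambda,\lambda\alpha)=\alpha,\\
u(e_2,\alpha)=u(e_2,\lambda\alpha)=u(\alpha,\lambda\alpha)=e_2.
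\end{gather*}
Here $UT(\lambda\alpha)=(\alpha)$, so $UT\neq\id$. The recursion defining $G$ in~\cite[5.2]{R} gives
\[GT(\lambda\alpha)=(e_2>\alpha>\lambda\alpha)-(e_1>\alpha>\lambda\alpha)\neq0.\]
So the identity $GT=0$, used there to restrict $G$ to $\Ker\Phi^*$, does not hold for all presentations allowed by the theorem. The proof of Theorem~\ref{main} uses only that $TU$ is homotopic to the identity, and covers these presentations as well.
\end{example}

\end{document}
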